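\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cr}{C_r^*}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=3pt}

\title{Graph Laplacians and Local Reflexivity for\\ Reduced $C^*$-Algebras of Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

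\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of P.~Dong and Z.~Dong that $\Cr(K\wr H)$ fails to be locally reflexive whenever $H$ is a non-exact countable group and $K$ is a nontrivial countable group. A single element of $C(\{0,1\}^H)\rtimes_r H$ represents the graph Laplacians of all subsets of $H$. If $H$ is non-exact, some finite subsets, whose Laplacians have a kernel, accumulate on a subshift where the Laplacians are uniformly invertible. This rules out a completely positive local lifting. All lamp groups are treated at once, without uniform Roe algebras, Haar unitaries or symbolic coding.
\end{abstract}

\section{Introduction}

Effros and Haagerup \cite{EH} call a $C^*$-algebra locally reflexive when the finite-dimensional parts of its bidual can be approximated inside the algebra itself. Kirchberg showed that every exact $C^*$-algebra has this property (see \cite[Chapter~9]{BO}), so it can fail for $\Cr(G)$ only if the group $G$ is non-exact. The first examples of failure were found by P.~Dong and Z.~Dong \cite{DD} among the restricted wreath products $K\wr H=(\bigoplus_H K)\rtimes H$. This paper gives a simpler proof of their theorem.

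\medskip
\noindent\textbf{Main Theorem (Theorem~\ref{thm:main}).}
\emph{If $H$ and $K$ are countable discrete groups, $H$ is non-exact and $K\ne\{e\}$, then $\Cr(K\wr H)$ is not locally reflexive.}
\medskip

The lamps cannot be dropped: a recent preprint of Zhao and Z.~Dong \cite{ZD} constructs a non-exact group whose reduced $C^*$-algebra is locally reflexive.

The proof in \cite{DD} starts from Sako's theorem \cite{Sako} that $\ell^\infty(H)\rtimes_r H$ is not locally reflexive. That theorem uses modular theory and the equivalence of property~A with operator norm localization. The obstruction is then moved to $K=\Z$, and from there to infinite $K$ by a theorem of Thiel on Haar unitaries. Finite $K$ requires, in addition, a factor map from $\{0,1\}^H$ onto a shift with Cantor alphabet, built from markers and Hall matchings following Salo.

We use none of these results. Our observation is that the obstruction can be written with two letters from the start. A non-exact group contains finite sets in which all small subsets have large boundary, and \emph{such a set is itself a point of $\{0,1\}^H$}. Its Laplacian kills the constant function, whereas the Laplacians of the limiting configurations are uniformly bounded below. A local lifting would carry this lower bound back to the finite sets. Hence $C(\{0,1\}^H)\rtimes_r H$ is not locally reflexive, and this algebra is a subquotient of $\Cr(K\wr H)$ for every nontrivial $K$.

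Several ingredients come from earlier work. The existence of the finite sets, called small-scale expanders in \cite{JMPW}, is Elek's theorem \cite{Elek} that uniform local amenability \cite{BNSWW} implies property~A. We include a short complete proof instead of quoting it. Limits of small-scale expanders are used in \cite{JMPW} to study invariant random equivalence relations, and Deng and Tian \cite{DT} use such graphs to compare maximal and reduced uniform Roe algebras. Playing constant vectors against a limiting spectral gap is familiar from Higson, Lafforgue and Skandalis \cite{HLS} and from Roe and Willett \cite{RW}. Combining local lifting with diagonal vectors in a tensor product is an idea from \cite{Sako}.

Section~\ref{sec:prelim} states the quoted facts, all of which are in the textbook \cite{BO}. Section~\ref{sec:expanders} produces the expanders, Section~\ref{sec:laplacian} treats the binary shift, and Section~\ref{sec:main} deduces the main theorem.

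\medskip
\noindent\textbf{AI Use Statement.} This paper was written by Claude, an AI system.

\section{Local reflexivity and Bernoulli crossed products}\label{sec:prelim}

Groups are countable and discrete, tensor products are minimal, and u.c.p.\ means unital completely positive. A group $H$ is \emph{exact} if $\Cr(H)$ is exact.

\begin{definition}
A unital $C^*$-algebra $A$ is \emph{locally reflexive} if the inclusion of each finite-dimensional operator system $V\subset A^{**}$ can be approximated, in the point-weak$^*$ topology, by u.c.p.\ maps $V\to A$.
\end{definition}

We need three standard facts. The first two are in \cite[Section~5]{EH} and \cite[Chapter~9]{BO}. For the third, see \cite[Chapter~4]{BO}.
\begin{enumerate}
\item Subalgebras and quotients of locally reflexive $C^*$-algebras are locally reflexive.
\item If $A$ is unital and locally reflexive and $q:A\to Q$ is a surjective $*$-homomorphism, then each finite-dimensional operator system $V\subset Q$ admits a u.c.p.\ map $\sigma:V\to A$ with $q\sigma=\id_V$.
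\item An injective (respectively, surjective) equivariant $*$-homomorphism induces an injective (respectively, surjective) $*$-homomorphism of reduced crossed products.
\end{enumerate}

Throughout, $T$ denotes a finite subset of $H$ containing $e$. A \emph{$T$-kernel} is a positive definite kernel $k:H\times H\to[0,1]$ with $k(x,x)=1$ for all $x$ and $k(x,y)=0$ whenever $x^{-1}y\notin T$. Non-exactness enters only through the easy direction of Ozawa's characterization, which we state in contrapositive form.

\begin{theorem}[{\cite[Theorem~3]{Ozawa}; see also \cite[Theorem~5.1.6]{BO}}]\label{thm:ozawa}
If $H$ is non-exact, there are a nonempty finite symmetric set $S\subset H\setminus\{e\}$ and $\eps\in(0,1)$ such that, whatever $T$ is, no $T$-kernel satisfies $k(x,xs)\ge1-\eps$ for all $x\in H$ and $s\in S$.
\end{theorem}

We regard $X=\{0,1\}^H$ as the compact space of subsets of $H$, on which $H$ acts by left translation. Let $u_h$, $h\in H$, be the canonical unitaries of $C(X)\rtimes_r H$. Each $Z\in X$ gives a regular representation $\pi_Z$ of this algebra on $\ell^2(H)$, which we write using right translations $\rho_h\delta_x=\delta_{xh^{-1}}$:
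\[
 \pi_Z(f)\delta_x=f(x^{-1}Z)\delta_x\quad(f\in C(X)),\qquad \pi_Z(u_h)=\rho_h .
\]
For each $d\in C(X)\rtimes_r H$ and $s\in H$ there is a Fourier coefficient $E_s(d)\in C(X)$ such that
\begin{equation}\label{eq:fourier}
 \langle\pi_Z(d)\delta_x,\delta_{xs^{-1}}\rangle=E_s(d)(x^{-1}Z)\qquad(x\in H,\ Z\in X).
\end{equation}
Indeed, for a finite sum $d=\sum_h u_hf_h$ take $E_s(d)=f_s$. The general case follows by norm approximation.

\section{From non-exactness to small-scale expanders}\label{sec:expanders}

For the rest of the paper, except in Corollary~\ref{cor:main}, fix a non-exact group $H$, and fix $S$ and $\eps$ as in Theorem~\ref{thm:ozawa}. Make $H$ into an $|S|$-regular graph with edges $\{x,xs\}$, where $x\in H$ and $s\in S$. For $E\subset Z\subset H$, let $\partial_ZE$ be the set of edges joining $E$ to $Z\setminus E$, and write $\partial E=\partial_HE$. Call $E$ \emph{$T$-small} if $E^{-1}E\subset T$. Call $Z$ a \emph{$(c,T)$-expander} if
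\[
 |\partial_ZE|\ge c|E|\qquad\text{for every $T$-small }E\subset Z.
\]

\begin{proposition}\label{prop:expanders}
There is $c>0$ such that, for every $T$, the group $H$ contains a nonempty finite $(c,T)$-expander.
\end{proposition}

\begin{proof}
Choose $M$ with $\log M>4|S|/\eps$ and put $c=\eps/(4M)$. Fix $T$.

\smallskip\noindent\textbf{\emph{Weighted expansion.}}
The $T$-kernels form a compact set under pointwise convergence. By Theorem~\ref{thm:ozawa}, there is therefore a finite set $W$ of edges such that no $T$-kernel is at least $1-\eps$ on all of $W$. For each $T$-small set $E$, define $v_E\in\R^W$ by
\[
 v_E(\{x,y\})=\eps\bigl(1_E(x)+1_E(y)\bigr)-|1_E(x)-1_E(y)|.
\]
Suppose that some finite sum $\sum_E\mu_Ev_E$ with $\mu_E\ge0$ has all coordinates positive. For $\{x,y\}\in W$, the Euclidean vectors $\xi_x=(\sqrt{\mu_E}\,1_E(x))_E$ then satisfy $\|\xi_x-\xi_y\|^2<\eps(\|\xi_x\|^2+\|\xi_y\|^2)$, and hence
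\[
 \langle\xi_x,\xi_y\rangle>(1-\eps)\|\xi_x\|\,\|\xi_y\|.
\]
For $x,y\in H$, put $k(x,y)=\langle\xi_x,\xi_y\rangle/(\|\xi_x\|\|\xi_y\|)$ if both vectors are nonzero, and $k(x,y)=\delta_{x,y}$ otherwise. This is a $T$-kernel exceeding $1-\eps$ on $W$, a contradiction.

So the convex cone generated by the $v_E$ misses the open positive orthant. A separating hyperplane gives a nonzero $\nu:W\to[0,\infty)$ with $\langle\nu,v_E\rangle\le0$ for every $T$-small $E$. Extend $\nu$ by zero to all edges, let $w(x)$ be the total $\nu$-weight of the edges at $x$, and view $\nu$ and $w$ as finitely supported measures. The inequality $\langle\nu,v_E\rangle\le0$ reads
\begin{equation}\label{eq:weighted}
 \nu(\partial E)\ge\eps\,w(E)\qquad\text{for every $T$-small }E.
\end{equation}

\smallskip\noindent\textbf{\emph{Comparable weights.}}
For $t>0$, consider the finite set $F_t=\{x:t\le w(x)<Mt\}$. Take an edge with $w(x)\ge w(y)\ge\nu(\{x,y\})>0$. It lies in $\partial F_t$ only if $t$ or $Mt$ belongs to $(w(y),w(x)]$. These $t$ have $dt/t$-measure at most $2\log(w(x)/w(y))\le 2w(x)/w(y)$, so the edge contributes at most $2w(x)$ to the first integral below. Each vertex meets $|S|$ edges, so
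\[
 \int_0^\infty\nu(\partial F_t)\,\frac{dt}{t}\le2|S|\,w(H),
 \qquad\text{while}\qquad
 \int_0^\infty w(F_t)\,\frac{dt}{t}=w(H)\log M .
\]
Put $\Phi(E)=\nu(\partial E)-\frac\eps2\,w(E)$. By the choice of $M$, we can fix $t$ with $\Phi(F_t)<0$.

\smallskip\noindent\textbf{\emph{A minimizing set.}}
Let $F$ minimize $\Phi$ among the subsets of $F_t$. Since $\Phi(F)<0$, the set $F$ is nonempty. If $E\subset F$ is $T$-small, minimality and \eqref{eq:weighted} give
\[
 2\nu(\partial_FE)=\Phi(E)+\Phi(F\setminus E)-\Phi(F)\ge\Phi(E)\ge\frac\eps2\,w(E)\ge\frac{\eps t}{2}\,|E|.
\]
Every edge inside $F$ has $\nu$-weight less than $Mt$. Therefore $|\partial_FE|\ge c|E|$.
\end{proof}

\begin{remark}
The proposition is a form of the main theorem of \cite{Elek}. Convex duality and the division of weights into geometric ranges are also the tools of the known proof, which goes through Romero, Wrochna and \v Zivn\'y \cite[Lemma~8.1]{RWZ}. The last step above, a standard way of extracting an expander, lets us bypass the notions of hyperfiniteness used there.
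\end{remark}

\section{The Laplacian on the binary full shift}\label{sec:laplacian}

For $Z\subset H$, let $\Delta_Z$ be the bounded operator on $\ell^2(H)$ that is the identity on $\ell^2(H\setminus Z)$ and the graph Laplacian on $\ell^2(Z)$:
\[
 (\Delta_Z\xi)(x)=\sum_{s\in S,\ xs\in Z}\bigl(\xi(x)-\xi(xs)\bigr)\qquad(x\in Z).
\]
If $Z$ is finite, then $\Delta_Z1_Z=0$. In the opposite direction we have the discrete Cheeger inequality \cite{Dodziuk}, whose proof we recall.

\begin{lemma}\label{lem:cheeger}
If $|\partial_ZE|\ge c|E|$ for all finite $E\subset Z$, then $\Delta_Z\ge\gamma:=\min\{1,c^2/(2|S|)\}$.
\end{lemma}

\begin{proof}
It suffices to test on vectors $\xi$ with finite support in $Z$. With sums taken over the edges inside $Z$, we have $\langle\Delta_Z\xi,\xi\rangle=\sum|\xi(x)-\xi(y)|^2$. Apply the hypothesis to $\{x:|\xi(x)|^2>t\}$, integrate over $t>0$, and use the Cauchy--Schwarz inequality:
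\[
 c\|\xi\|^2\le\sum\bigl||\xi(x)|^2-|\xi(y)|^2\bigr|
 \le\langle\Delta_Z\xi,\xi\rangle^{1/2}\bigl(2|S|\,\|\xi\|^2\bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:binary}
The algebra $A=C(X)\rtimes_r H$ is not locally reflexive.
\end{theorem}

\begin{proof}
Take $c$ from Proposition~\ref{prop:expanders} and $\gamma$ from Lemma~\ref{lem:cheeger}. Let $Y_T\subset X$ be the set of all $(c,T)$-expanders, finite or not. It is translation invariant and shrinks as $T$ grows. It is closed, because the condition imposed by any one $T$-small set involves only finitely many coordinates of $Z$. Put $Y=\bigcap_TY_T$; this set contains the point $\varnothing$. Every finite set is $T$-small for some $T$, so $\Delta_Z\ge\gamma$ for all $Z\in Y$.

\smallskip\noindent\textbf{\emph{The Laplacian as an element of $A$.}}
Write $S_0=S\cup\{e\}$. Define $p_s\in C(X)$ by $p_s(Z)=1_Z(e)1_Z(s)$ for $s\in S_0$, and put
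\[
 a_e=1-p_e+\sum_{s\in S}p_s,\qquad a_s=-p_su_s\quad(s\in S).
\]
Then $a_s^*=a_{s^{-1}}$. Since $\pi_Z(p_s)$ is multiplication by $x\mapsto1_Z(x)1_Z(xs)$, we have $\sum_{s\in S_0}\pi_Z(a_s)=\Delta_Z$.

The isometries $J_h:\delta_x\mapsto\delta_x\otimes\delta_{hx}$, $h\in H$, have orthogonal ranges that together span $\ell^2(H)\otimes\ell^2(H)$. As $\pi_Z(a_s)\delta_x\in\C\delta_{xs^{-1}}$, they satisfy Fell's absorption identity
\begin{equation}\label{eq:fell}
 \Bigl(\sum_{s\in S_0}\pi_Z(a_s)\otimes\rho_s\Bigr)J_h=J_h\Delta_Z .
\end{equation}
Thus the representation $q=\bigoplus_{Z\in Y}\pi_Z$ satisfies $\sum_{s\in S_0}q(a_s)\otimes\rho_s\ge\gamma$.

\smallskip\noindent\textbf{\emph{Lifting the lower bound.}}
Suppose that $A$ is locally reflexive. By fact~(ii), the operator system spanned by $1$ and the $q(a_s)$ has a u.c.p.\ lifting $\sigma$ into $A$. Write $\sigma(q(a_s))=a_s+d_s$, where $d_s\in\ker q$. The map $\sigma\otimes\id$ is unital and positive, so
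\begin{equation}\label{eq:lifted}
 \sum_{s\in S_0}(a_s+d_s)\otimes\rho_s\ge\gamma\qquad\text{in }A\otimes B(\ell^2(H)).
\end{equation}
By \eqref{eq:fourier} with $x=e$, the continuous function $f=\sum_{s\in S_0}|E_s(d_s)|$ vanishes on $Y$. The compact sets $Y_T\cap\{f\ge\gamma\}$ are directed downwards and have empty intersection. Hence $f<\gamma$ on $Y_T$ for some $T$.

\smallskip\noindent\textbf{\emph{Testing on a finite expander.}}
Proposition~\ref{prop:expanders} provides a nonempty finite $F\in Y_T$. Put $\eta=J_e1_F=\sum_{x\in F}\delta_x\otimes\delta_x$. By \eqref{eq:fell}, the operator $\sum_s\pi_F(a_s)\otimes\rho_s$ sends $\eta$ to $J_e\Delta_F1_F=0$. Now apply $\pi_F\otimes\id$ to \eqref{eq:lifted}, evaluate at $\eta$, and use \eqref{eq:fourier}:
\[
 \gamma|F|\le\sum_{s\in S_0}\bigl\langle(\pi_F(d_s)\otimes\rho_s)\eta,\eta\bigr\rangle
 =\sum_{s\in S_0}\ \sum_{x\in F\cap Fs}E_s(d_s)(x^{-1}F)
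 \le\sum_{x\in F}f(x^{-1}F).
\]
Each $x^{-1}F$ lies in $Y_T$, so the last sum is less than $\gamma|F|$. This is a contradiction.
\end{proof}

\section{General lamps and the main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
If $H$ and $K$ are countable discrete groups, $H$ is non-exact and $K\ne\{e\}$, then $\Cr(K\wr H)$ is not locally reflexive.
\end{theorem}

\begin{proof}
Since $\Cr(K)\ne\C$, it contains a non-scalar self-adjoint element. The spectrum $\Omega$ of this element has at least two points, and $C(\Omega)$ embeds unitally in $\Cr(K)$. Tensoring over $H$ embeds $C(\Omega^H)$ equivariantly in $\bigotimes_H\Cr(K)$. Choosing two points of $\Omega$ identifies $X$ with a closed invariant subset of $\Omega^H$. By fact~(iii), we obtain
\[
 C(X)\rtimes_r H\ \twoheadleftarrow\ C(\Omega^H)\rtimes_r H\ \hookrightarrow\
 \Bigl(\bigotimes_H\Cr(K)\Bigr)\rtimes_r H\cong\Cr(K\wr H).
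\]
If the algebra on the right were locally reflexive, fact~(i) would make the one on the left locally reflexive, contrary to Theorem~\ref{thm:binary}.
\end{proof}

The characterization of exactness given in \cite{DD} follows as it does there.

\begin{corollary}\label{cor:main}
Let $H$ and $K$ be countable groups, with $K$ exact and nontrivial. Then $\Cr(K\wr H)$ is locally reflexive if and only if it is exact, and this happens precisely when $H$ is exact.
\end{corollary}

\begin{proof}
Exact groups are closed under extensions and increasing unions \cite{KW}. Thus exactness of $H$ makes $\Cr(K\wr H)$ exact. Exact $C^*$-algebras are locally reflexive \cite[Chapter~9]{BO}, and Theorem~\ref{thm:main} supplies the remaining implication.
\end{proof}

\end{document}
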